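# A Tokuyama formula for every root system and every metaplectic degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedberg and Zhang expanded a character of $\mathrm{Spin}_{2r+1}$, multiplied by a deformed Weyl denominator, as a weighted sum over patterns. We prove such a formula for every root system and every metaplectic degree, with independent parameters for long and short roots. In every type it can be written as a sum over the crystal $B(\lambda+\rho)$. In type $D$ we show that a conjecture of Chinta and Gunnells is false as stated for $D_5$, and we prove it in all ranks and degrees after correcting its strictness condition.

## 1. Introduction

Let $\Phi$ be an irreducible reduced root system and $\chi_\lambda$ an irreducible character. A *Tokuyama formula* expands
$$e^{\rho}\prod_{\alpha>0}(1-ve^{-\alpha})\,\chi_\lambda \tag{1}$$
as a sum, with locally defined weights, over the crystal $B(\lambda+\rho)$ or over patterns with top row $\lambda+\rho$. The product (1) is a value of a spherical Whittaker function. It has an analogue for $n$-fold metaplectic covers, and (1) is the case $n=1$.

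**Previous results.** The best results known to me are the following.

- **Type $A$.** Tokuyama [To] treated $n=1$. All $n$ are covered in [BBF, Mc1, Pu].
- **Type $C$.** Hamel and King [HK] treated $n=1$, and Friedberg and Zhang [FZ1] treated covers.
- **Type $B$.** Friedberg and Zhang [FZ2] treated $n=1$ with one parameter, using type $C$ patterns with parity conditions. They announced an extension to covers, which I have not found in print. For even $n$ there is a conjecture in [BBCG]. Related ice models appear in [BS, A+].
- **Type $D$.** Chinta and Gunnells [CG2] made a conjecture and tested it in ranks 3 and 4.
- **Type $G_2$, $n=1$.** DeFranco [DeF] proved a conjecture of [FGG]. Leslie [Le] gave a different formula with extra terms.
- **General $\Phi$.** There are sums over $B(\lambda)\otimes B(\rho)$ [KL] and over alcove walks (see [LS]), and exponential sums attached to maximal parabolics [BF]. McNamara [Mc1] gave a sum of integrals indexed by $B(\infty)$, which in general is not supported on $B(\lambda+\rho)$ [Le].

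**New results.** The formulas below hold for all $n$ and allow unequal parameters.

1. Theorem 1 is a branching rule from any root system to any Levi subsystem. Iterating it gives a Tokuyama formula for every $\Phi$.
2. Theorem 2 writes this formula as a sum over $B(\lambda+\rho)$ in every type, including $E_6,E_7,E_8,F_4$.
3. Theorem 3 gives the weights in closed product form in types $A,D,E_6,E_7$.
4. Theorem 4 gives closed weights in types $B,C,D$. Its case of type $B$, $n=1$ and equal parameters is, term by term, the main theorem of [FZ2].
5. Theorem 5 settles the conjecture of [CG2].

In types $E_8,F_4,G_2$ the result is less explicit. The local weights come from a finite recursion independent of $\lambda$, and one factor of the weight of a crystal element is a sum of boundedly many products.

The method draws on the folded paths of [GL, KM, Ra]. Alcove paths that bounce off walls appear in [GP]. The use of Demazure–Lusztig operators follows [CGP, Pu].

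## 2. The branching rule

### 2.1 The polynomials

Let $P$ be the weight lattice, $W$ the Weyl group, and $\alpha_i$ ($i\in I$) the simple roots. Write $\langle y,i\rangle=\langle y,\alpha_i^\vee\rangle$. A subset $K\subset I$ has root system $\Phi_K$ and Weyl group $W_K$.

Fix $n\ge1$ and a $W$-invariant positive quadratic form $Q$ that is integral on the root lattice. Put
$$m_\alpha=n/\gcd(n,Q(\alpha)),\qquad z_\alpha=e^{-m_\alpha\alpha}.$$
The vectors $m_\alpha\alpha$ form a root system $\Phi^m$ with Weyl group $W$. Let $X$ be its root lattice and $F$ the fraction field of $\mathbb C[X]$. We have $\langle\nu,\alpha^\vee\rangle\in m_\alpha\mathbb Z$ for $\nu\in X$.

Choose numbers $v_\alpha\neq0,-1$ and functions $g_\alpha:\mathbb Z/m_\alpha\to\mathbb C$, depending only on the length of $\alpha$, such that
$$g_\alpha(0)=-1,\qquad g_\alpha(k)g_\alpha(-k)=v_\alpha\quad(k\ne0).$$
The final formulas are polynomial, so they extend to the excluded values of $v_\alpha$. A subscript $i$ stands for $\alpha_i$.

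For $f\in F$, $y\in P$ and $p=\langle y,i\rangle$, set
$$\sigma_i(fe^y)=\frac{s_if}{1-v_iz_i}\Big((1-v_i)z_i^{\lfloor p/m_i\rfloor}e^y+g_i(p)(1-z_i^{-1})e^{s_iy}\Big).$$
We use the known theorem that **the $\sigma_i$ define an action $w\mapsto\sigma_w$ of $W$**. It is due to Chinta and Gunnells [CG1], and to Sahi, Stokman and Venkateswaran [SSV, §3.3] for unequal parameters. The monomial $x^\lambda$ of [SSV] is our $e^{\rho-\lambda}$.

Put $D_K=\prod_{\alpha\in\Phi_K^+}(1-v_\alpha z_\alpha)$ and $\Delta_K=\prod_{\alpha\in\Phi_K^+}(1-z_\alpha)$, and define
$$N_K(y)=D_K\sum_{w\in W_K}\sigma_w\big(e^y/\Delta_K\big).$$
Thus $N_\emptyset(y)=e^y$. If $n=1$, then $\sigma_we^{\rho+\lambda}=e^{\rho+w\lambda}$, and Weyl's formula gives
$$N_I(\lambda+\rho)=e^\rho\prod_{\alpha>0}(1-v_\alpha e^{-\alpha})\,\chi_\lambda .$$

Now let $n$ be arbitrary, let $v_\alpha=q^{-1}$, and let the $g_\alpha$ be normalized Gauss sums. Then $e^{-\mu}N_I(\mu)$, in the variables $e^{-\alpha_i}=qx_i$, is the local part of the multiple Dirichlet series of [CG1]. Up to normalization it is a value of a metaplectic Whittaker function [Mc2].

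### 2.2 Paths and their weights

Fix $K\subset I$, and let $C=\{x:\langle x,i\rangle\ge0\text{ for all }i\in K\}$. Fix $\omega\in P\cap C$ and put $L=\{i\in K:\langle\omega,i\rangle=0\}$.

For $\gamma\in W_K\omega$, let $w_\gamma$ be the shortest element with $w_\gamma\omega=\gamma$. Write $\gamma\preceq\delta$ if $w_\delta\le w_\gamma$ in the Bruhat order, so that $\omega$ is the largest element. Let $d$ be the least common multiple of the nonzero numbers $\langle\omega,\alpha^\vee\rangle$, $\alpha\in\Phi_K^+$.

A **path from** $\mu\in P\cap C$ is a continuous piecewise linear map $x:[0,\infty)\to C$ with $x(0)=\mu$ such that:

- its successive velocities are $\gamma_0\prec\gamma_1\prec\dots\prec\gamma_k=\omega$;
- its break times $0<a_1<\dots<a_k$ lie in $d^{-1}\mathbb Z$;
- $x(t)-t\gamma_j\in P$ on the piece with velocity $\gamma_j$.

Its **end** is $\operatorname{end}(x)=x(t)-t\omega$ for large $t$. A velocity other than $\omega$ eventually leads out of $C$, so there are only finitely many paths from $\mu$.

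A path is **strict** if it meets the walls of $C$ only at break times. The end of a strict path is strictly $L$-dominant.

For $a>0$ and $i\in K$, define an operator on the vector space with basis $[\delta]$, $\delta\in W_K\omega$. With $p=\langle\delta,i\rangle$, put
$$M_i^a[\delta]=\begin{cases}[s_i\delta]+(1-v_i)\,\mathbf 1(ap\in m_i\mathbb Z)\,[\delta],&p>0,\\ [\delta],&p=0,\\ v_i[s_i\delta],&p<0.\end{cases}$$
For each $\gamma$ fix a reduced word $w_\gamma=s_{i_l}\cdots s_{i_1}$, and define $R^a_{\gamma,\delta}$ by
$$M^a_{i_l}\cdots M^a_{i_1}[\omega]=\sum_\delta R^a_{\gamma,\delta}[\delta]. \tag{2}$$
By the subword property, $R^a_{\gamma,\gamma}=1$, and $R^a_{\gamma,\delta}=0$ unless $\gamma\preceq\delta$.

Consider a break of a strict path at time $a$, from velocity $\gamma$ to velocity $\delta$. Let $J=\{i\in K:\langle x(a),i\rangle=0\}$. Strictness gives $\langle\gamma,i\rangle<0<\langle\delta,i\rangle$ for $i\in J$. The **weight of the break** is
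$$\Lambda=\sum_{u\in W_J}R^a_{\gamma,u\delta}\prod_{\alpha\in\Phi_J^+,\ u\alpha<0}g_\alpha\big(a\langle\delta,\alpha^\vee\rangle\big). \tag{3}$$
The arguments of $g_\alpha$ are integers because $x(a)-a\delta\in P$.

For a strict path $x$, let $G(x)$ be the product of the weights of its breaks. Put $G(x)=0$ for all other paths.

**Theorem 1.** *For every strictly $K$-dominant $\mu\in P$,*
$$N_K(\mu)=\sum_{x\text{ path from }\mu}G(x)\,N_L(\operatorname{end}x).$$

Choose weights $\omega$ successively so as to obtain a chain $I=K_0\supset K_1\supset\dots\supset K_s=\emptyset$. A **tower** from $\mu$ is a sequence of paths $(x_1,\dots,x_s)$, one for each step, where $x_1$ starts at $\mu$ and $x_{j+1}$ starts at $\operatorname{end}x_j$. Theorem 1 gives
$$N_I(\lambda+\rho)=\sum_{\text{towers from }\lambda+\rho}G(x_1)\cdots G(x_s)\,e^{\operatorname{end}x_s}. \tag{4}$$

## 3. Proof of Theorem 1

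All roots in this section belong to $\Phi_K$.

### Step 1. Hecke operators

In the twisted group algebra $F\rtimes W_K$, put
$$T_i[k]=\frac{1-v_iz_i}{1-z_i^{-1}}\,\sigma_i+(1-v_i)\frac{z_i^k}{1-z_i}\quad(k\in\mathbb Z),\qquad T_i=T_i[1].$$
The definitions give three identities:
$$T_i[k]=T_i[k+1]+(1-v_i)z_i^k, \tag{5}$$
$$e^\nu\, T_i[k]=T_i\big[k-\langle\nu,i\rangle/m_i\big]\,e^{s_i\nu}\qquad(\nu\in X), \tag{6}$$
$$T_i\big[\lfloor p/m_i\rfloor+1\big](e^y)=g_i(p)\,e^{s_iy}\qquad(y\in P,\ p=\langle y,i\rangle). \tag{7}$$

We also have
$$D_K^{-1}T_iD_K=v_i\sigma_i+(v_i-1)(1-z_i^{-1})^{-1}(1-\sigma_i).$$
In the usual faithful action of $F\rtimes W_K$ on $F$, these are the classical Demazure–Lusztig operators of $\Phi_K^m$ [Mac, §4.3]. Hence the $T_i$ satisfy the braid relations and $(T_i+1)(T_i-v_i)=0$. In particular $T_i[0]=v_iT_i^{-1}$.

Put $\Sigma_K=\sum_{w\in W_K}T_w$. We recall the proof of the known identity
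$$N_K(y)=\Sigma_K(e^y). \tag{8}$$
For each $i$, the element $\Sigma_K$ is right divisible by
$$1+T_i=(1-v_iz_i)(1+\sigma_i)(1-z_i)^{-1}.$$
Since $\Delta_K/(1-z_i)$ is $s_i$-invariant, $\Sigma_K\Delta_K$ is unchanged by right multiplication by $\sigma_i$. Therefore $\Sigma_K\Delta_K=f\sum_w\sigma_w$ for some $f\in F$. Comparing coefficients of the longest element gives $f=D_K$, which proves (8).

### Step 2. Shifted braid relations

Call a real weight $\xi$ *generic* if $\langle\xi,\alpha^\vee\rangle\notin m_\alpha\mathbb Z$ for all $\alpha$. For generic $\xi$ put $T_i(\xi)=T_i[\lceil\langle\xi,i\rangle/m_i\rceil]$. For a reduced word $w=s_{i_l}\cdots s_{i_1}$ put
$$Y_w(\xi)=T_{i_1}(\xi)\,T_{i_2}(s_{i_1}\xi)\cdots T_{i_l}(s_{i_{l-1}}\cdots s_{i_1}\xi).$$

**Lemma 1.** *$Y_w(\xi)$ does not depend on the reduced word, and $T_i(\xi)T_i(s_i\xi)=v_i$.*

*Proof.* By (6), $T_i(\xi+\nu)=e^{-\nu}T_i(\xi)e^{s_i\nu}$ for $\nu\in X$. So both claims are invariant under translating $\xi$ by $X$. Every alcove of the affine Weyl group of $\Phi_K^m$ has such a translate adjacent to the origin. We may therefore assume $|\langle\xi,\alpha^\vee\rangle|<m_\alpha$ for all $\alpha$.

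Then $T_i(\xi)$ is $T_i$ if $\langle\xi,i\rangle>0$, and $v_iT_i^{-1}$ otherwise. For $\xi\in uC$ put $H(\xi)=T_{u^{-1}}$. We obtain
$$T_i(\xi)=v_i^{\mathbf 1(\langle\xi,i\rangle<0)}H(\xi)^{-1}H(s_i\xi).$$
This gives the second claim. It also shows that $Y_w(\xi)$ telescopes to $H(\xi)^{-1}H(w\xi)\prod v_\alpha$. The product is over the roots $\alpha>0$ with $w\alpha<0$ and $\langle\xi,\alpha^\vee\rangle<0$, so it is independent of the word. ∎

For $t>0$ with $t\notin d^{-1}\mathbb Z$, take $\xi=t\omega+\epsilon\rho$ with $\epsilon>0$ small, and define
$$U^t_\gamma=\Sigma_L\,Y_{w_\gamma}(\xi).$$
This is locally constant in $t$, and $U_\omega^t=\Sigma_L$. For small $t$ we have $Y_w(\xi)=T_{w^{-1}}$, and hence
$$\sum_\gamma U_\gamma^t=\Sigma_K\qquad(0<t<1/d). \tag{9}$$

For every $t\notin d^{-1}\mathbb Z$, with $p=\langle\gamma,i\rangle$, we claim
$$U_\gamma^t\;T_i\big[\lceil tp/m_i\rceil\big]=\begin{cases}U^t_{s_i\gamma},&p>0,\\ U^t_\gamma,&p=0,\\ v_iU^t_{s_i\gamma},&p<0.\end{cases} \tag{10}$$
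If $p\ne0$, then $w_{s_i\gamma}=s_iw_\gamma$, and the claim follows from Lemma 1.

If $p=0$, then $s_iw_\gamma=w_\gamma s_j$ for some $j\in L$, and both products are reduced. Lemma 1 gives $Y_{w_\gamma}(\xi)T_i=T_jY_{w_\gamma}(s_j\xi)$. Here $Y_{w_\gamma}(s_j\xi)=Y_{w_\gamma}(\xi)$, because no inversion of $w_\gamma$ lies in $\Phi_L$. Since $\Sigma_LT_j=v_j\Sigma_L$ and $v_j=v_i$, we get $U_\gamma^tT_i=v_iU_\gamma^t$. By (5), this is the middle case of (10).

### Step 3. Passing a time $a\in d^{-1}\mathbb Z$

Write $U^{a-}$ and $U^{a+}$ for the values just before and just after $a>0$.

**Lemma 2.** *We have*
$$U^{a-}_\gamma=\sum_\delta R^a_{\gamma,\delta}\,U^{a+}_\delta\, e^{a(\gamma-\delta)},$$
*and $a(\gamma-\delta)\in X$ whenever $R^a_{\gamma,\delta}\neq0$.*

*Proof.* We induct along the reduced word in (2). The case $\gamma=\omega$ is clear.

Suppose we have such an expansion for $\gamma$, and let $\langle\gamma,i\rangle>0$. By (10),
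$$U^{a-}_{s_i\gamma}=U^{a-}_\gamma\, T_i\big[\lceil a\langle\gamma,i\rangle/m_i\rceil\big].$$
By (6), right multiplication by this operator turns the term $U_\delta^{a+}e^{a(\gamma-\delta)}$ into
$$U^{a+}_\delta\,T_i\big[\lceil ap/m_i\rceil\big]\,e^{a(s_i\gamma-s_i\delta)},\qquad p=\langle\delta,i\rangle.$$

For $t$ slightly larger than $a$, we have $\lceil tp/m_i\rceil=\lceil ap/m_i\rceil$ unless $p>0$ and $ap\in m_i\mathbb Z$. Outside that case (10) applies directly.

In that case $\lceil tp/m_i\rceil=\lceil ap/m_i\rceil+1$. We apply (5) before (10), which produces the extra term $(1-v_i)U_\delta^{a+}e^{a(s_i\gamma-\delta)}$.

Thus the coefficients are transformed by $M_i^a$, and all exponents remain in $X$. ∎

### Step 4. Following the paths

Define strict paths on $[0,t]$ as in §2.2, but with no condition on the last velocity. We claim that for every positive $t\notin d^{-1}\mathbb Z$,
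$$N_K(\mu)=\sum_{x\text{ strict on }[0,t]}G(x)\,U^t_\gamma\big(e^{x(t)-t\gamma}\big), \tag{11}$$
where $\gamma$ is the last velocity of $x$. For small $t$ this is (8) and (9).

Nothing changes between consecutive elements of $d^{-1}\mathbb Z$. Indeed, a line $y+t\gamma$ with $y\in P$ can pass from the interior of $C$ to a wall only at a time in $d^{-1}\mathbb Z$.

Now let $a\in d^{-1}\mathbb Z$, and consider one term of (11) just before time $a$. By Lemma 2 it equals
$$G(x)\sum_\eta R^a_{\gamma,\eta}Z(\eta),\qquad Z(\eta)=U^{a+}_\eta\big(e^{x(a)-a\eta}\big).$$
Let $J$ be the set of walls containing $x(a)$. Take $i\in J$, and put $p=\langle\eta,i\rangle$ and $y=x(a)-a\eta$. Then $\langle y,i\rangle=-ap$.

- If $p=0$, then $T_i(e^y)=-e^y$ by (7), while $U_\eta^{a+}T_i=v_iU_\eta^{a+}$. Since $v_i\ne-1$, we get $Z(\eta)=0$.
- If $p<0$, then $U^{a+}_\eta=U^{a+}_{s_i\eta}T_i[\lfloor -ap/m_i\rfloor+1]$ by (10). So (7) gives $Z(\eta)=g_i(-ap)Z(s_i\eta)$.

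Use the second rule to move $\eta$ to the $J$-dominant element $\delta$ of its $W_J$-orbit. By the first rule, the result vanishes unless $\delta$ is strictly $J$-dominant. In that case $\eta=u\delta$ for a unique $u\in W_J$, and the accumulated factor is the product in (3).

The term therefore equals $G(x)\sum_\delta\Lambda\, Z(\delta)$, with $\Lambda$ given by (3). Each $\delta$ that occurs satisfies $\delta\succeq\gamma$ and $x(a)-a\delta\in P$. The choice $\delta=\gamma$ occurs only when $J=\emptyset$, and it has coefficient $1$. So this is the sum over the strict continuations of $x$, and (11) holds just after $a$.

For large $t$, every path in (11) has last velocity $\omega$. Then $U_\omega^t(e^{\operatorname{end}x})=N_L(\operatorname{end}x)$ by (8). This proves Theorem 1. ∎

## 4. The formula as a sum over the crystal

Call a path **LS** (Lakshmibai–Seshadri) if, at each break $\gamma\to\delta$ at time $a$, there is a chain of covers $\eta\prec s_\beta\eta$ from $\gamma$ to $\delta$ with every $a\langle\eta,\beta^\vee\rangle\in\mathbb Z$. This condition holds whenever $a\in\mathbb Z$. It also holds for a break $-\alpha_i\to\alpha_i$ with $a\in\frac12\mathbb Z$.

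Let $V_K(\mu)$ be the irreducible module of highest weight $\mu$ for the Levi subalgebra attached to $K$. For a large integer $\ell$, Littelmann's tensor product rule [Li], with time rescaled to $[0,\ell]$, states that
$$V_K(\mu)\otimes V_K(\ell\omega)=\bigoplus_{x\text{ LS path from }\mu}V_K(\ell\omega+\operatorname{end}x).$$
By Brauer's formula, this module is also $\bigoplus_\nu V_K(\ell\omega+\nu)$, where $V_L(\nu)$ runs over the constituents of $V_K(\mu)$. So the LS paths from $\mu$ index these constituents.

By iteration, the towers of LS paths from $\mu$ are in bijection with $B(\mu)$, with $\operatorname{wt}(b)=\operatorname{end}x_s$. We use them as our model of the set $B(\mu)$. They generalize Gelfand–Tsetlin patterns.

Now delete one node at a time, taking for $\omega$ its fundamental weight. At each step choose a node that is minuscule for its component of $K$. This is possible except at the first step in types $E_8,F_4,G_2$. There we take $\omega=\theta$, the highest short root.

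**Theorem 2.** *For every $\Phi$, every $n$ and all parameters,*
$$N_I(\lambda+\rho)=\sum_{b=(x_1,\dots,x_r)\in B(\lambda+\rho)}\widehat G(x_1)\,G(x_2)\cdots G(x_r)\,e^{\operatorname{wt}(b)}.$$
*In types $A,B,C,D,E_6,E_7$ we have $\widehat G=G$. In types $E_8,F_4,G_2$ we have $\widehat G(x)=\sum_{\kappa(x')=x}G(x')$, with at most $|\Phi^+|$ terms. Here $\kappa$ is the local modification defined in the proof.*

*Proof.* At a minuscule step $d=1$, so every path is LS. By (4), it remains to treat $\omega=\theta$, where $d=2$. We must define an end-preserving map $\kappa$ from the paths with $G(x)\neq0$ to LS paths.

The velocities are the short roots, and $|\langle\gamma,i\rangle|\le1$ unless $\gamma=\pm\alpha_i$. Let $a\in\frac12+\mathbb Z$. In (2), a second term can arise only at a step $\alpha_i\to-\alpha_i$. From then on the two terms are indexed by opposite roots.

Hence a break of nonzero weight at time $a$ with $J=\emptyset$ has the form $-\beta\to\beta$ with $\beta>0$. If instead some $i$ lies in $J$, then $a\langle\gamma,i\rangle$ and $a\langle\delta,i\rangle$ are nonzero integers, so the break is $-\alpha_i\to\alpha_i$.

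Velocities increase, so $x$ has at most one break at a non-integer time. If there is none, or if its root $\beta$ is simple, then $x$ is LS, and we put $\kappa(x)=x$.

Otherwise let $y=x(a-\frac12)=x(a+\frac12)\in P$. Strictness gives
$$\langle y,i\rangle=0\ \Longrightarrow\ \langle\beta,i\rangle<0. \tag{12}$$
Suppose there is a short simple root $\alpha\preceq\beta$ with $\langle y,\alpha^\vee\rangle>0$. Take the first one in a fixed ordering. On $[a-\frac12,a+\frac12]$, replace the velocities $-\beta,\beta$ by $-\alpha,\alpha$. Since $y-\alpha/2\in C$, this gives an LS path $\kappa(x)$ with the same end. We now check when such an $\alpha$ exists.

*Type $E_8$.* Take a simple root $\alpha$ with $\langle\beta,\alpha^\vee\rangle>0$. It lies in the support of $\beta$, so $\alpha\preceq\beta$. By (12), $\langle y,\alpha^\vee\rangle>0$.

*Type $F_4$.* The short simple roots are $\alpha_3,\alpha_4$. If $\beta$ is $\alpha_2+\alpha_3$ or $\alpha_1+\alpha_2+\alpha_3$, then $\langle\beta,3\rangle=0$, and $\alpha_3$ works by (12).

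The other eight nonsimple positive short roots are $\succeq\alpha_3+\alpha_4$. For these it suffices that $y$ is not on both walls $3$ and $4$. If it were, (12) would give $\langle\beta,(\alpha_3+\alpha_4)^\vee\rangle\le-2$. This forces $\beta=-\alpha_3-\alpha_4$, a contradiction.

*Type $G_2$.* Let $\alpha$ and $\alpha'$ be the short and long simple roots. The positive short roots are $\alpha\prec\eta=\alpha+\alpha'\prec\theta$. The construction above fails only if $\langle y,\alpha^\vee\rangle=0$.

In that case $\beta=\eta$ by (12). Strictness then forces the velocities $-\theta,-\eta,\eta,\theta$ on $[a-\frac32,a+\frac32]$, for durations $1,\frac12,\frac12,1$. Replace them by $-\eta,-\alpha,\alpha,\eta$.

Put $c=\langle y,\alpha'^\vee\rangle$. Then $c\geq1$, because $y-\eta/2\in C$. In the coordinates given by $\alpha^\vee$ and $\alpha'^\vee$, the new vertices are
$$(1,c),\quad(2,c-1),\quad(1,c-\tfrac12),\quad(2,c-1),\quad(1,c).$$
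They lie in $C$, so we again obtain an LS path $\kappa(x)$ with the same end.

In every case $x$ is determined by $\kappa(x)$, the root $\beta$, and the kind of modification used. This gives the bound on the fibres. ∎

## 5. Closed form in types $A$, $D$, $E_6$, $E_7$

Let $\Phi$ be simply laced and let $\omega$ be minuscule for $\Phi_K$. Drop the subscripts on $v,m,g$. Put $\rho_\gamma=w_\gamma\rho$. When $\langle\delta,i\rangle=1$, define
$$k(\gamma,\delta,i)=\begin{cases}\frac12\langle\rho_\gamma-\rho_\delta,i\rangle,&\langle\gamma,i\rangle=1,\\[2pt] 1-\frac12\langle\rho_\gamma+\rho_\delta,i\rangle,&\langle\gamma,i\rangle=-1.\end{cases}$$
On a minuscule orbit, $\gamma\preceq\delta$ holds exactly when there is a chain $\gamma=\delta_0,\dots,\delta_l=\delta$ in the orbit with $\delta_j=\delta_{j-1}+\alpha_{i_j}$.

**Theorem 3.** *Consider a break $\gamma\to\delta$ of a strict path at time $a$, and choose such a chain.*

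*If $m\nmid a$, then $\Lambda=g(a)^{|J|}$ when $\delta=\gamma+\sum_{i\in J}\alpha_i$, and $\Lambda=0$ otherwise.*

*If $m\mid a$, then*
$$\Lambda=\prod_{j:\ \langle\gamma,i_j\rangle\ne0}\big(1-v^{k(\gamma,\delta_j,i_j)}\big)^{-\langle\gamma,i_j\rangle}\ \prod_{i\in J}\frac{-v^{k(\gamma,\delta,i)}}{1-v^{k(\gamma,\delta,i)}},$$
*and every exponent $k$ that occurs is a positive integer.*

For $m\mid a$, the $R^a_{\gamma,\delta}$ are normalizations of Deodhar's parabolic $R$-polynomials [Deo]. Brenti [Br] found product formulas for these in the Hermitian symmetric cases. The proof below is uniform and includes the wall factors.

*Proof.* The roots $\alpha_i$, $i\in J$, are pairwise orthogonal, because $\gamma$ is minuscule and pairs to $-1$ with each of them. If $m\nmid a$, then $R^a$ is the identity matrix, and the claim follows from (3).

Let $m\mid a$. Write $R=R^a$ and treat $v^{1/2}$ as an indeterminate. The $M_i^a$ are the operators $vT_i^{-1}$ on the Hecke module induced from the character $T_j\mapsto v$ ($j\in L$). They therefore satisfy the braid relations, so (2) holds for every reduced word. For $\langle\gamma,j\rangle=-1$ and $\gamma'=s_j\gamma$, this gives
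$$R_{\gamma,\delta}=\begin{cases}R_{\gamma',s_j\delta},&\langle\delta,j\rangle\le0,\\ (1-v)R_{\gamma',\delta}+vR_{\gamma',s_j\delta},&\langle\delta,j\rangle=1.\end{cases} \tag{13}$$
If $\langle\gamma,i\rangle=0$, then $s_iw_\gamma=w_\gamma s_j$ with $j\in L$. So $M_i^a$ fixes the vector (2), and
$$R_{\gamma,s_i\delta}=R_{\gamma,\delta},\qquad\langle\rho_\gamma,i\rangle=1\qquad\text{when }\langle\gamma,i\rangle=0. \tag{14}$$

We prove by induction on the length of $w_\gamma$ that
$$R_{\gamma,s_i\delta}=(1-v^{k})R_{\gamma,\delta}\qquad\text{when }\langle\gamma,i\rangle=\langle\delta,i\rangle=1,\quad k=k(\gamma,\delta,i). \tag{15}$$
For $\gamma=\omega$ both sides vanish. Otherwise choose $j$ with $\langle\gamma,j\rangle=-1$.

If $\alpha_j\perp\alpha_i$, apply (13) to both sides and use induction. The exponent $k$ is unchanged when $s_j$ is applied to $\gamma$ or to $\delta$.

If $i$ and $j$ are adjacent, then $\langle\gamma',i\rangle=0$ and $\langle\gamma',j\rangle=1$. By (14), $\langle\rho_\gamma,i\rangle=1+\langle\rho_{\gamma'},j\rangle$. Since $\delta$ is minuscule, there are two cases.

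- Suppose $\langle\delta,j\rangle=-1$, and put $\delta'=s_j\delta$. The same computation for $\delta$ gives $k(\gamma',\delta',j)=k$. By (13), (14) and induction,
$$R_{\gamma,s_i\delta}=R_{\gamma',s_i\delta}=R_{\gamma',\delta}=(1-v^k)R_{\gamma',\delta'}=(1-v^k)R_{\gamma,\delta}.$$
- Suppose $\langle\delta,j\rangle=0$, and put $\eta=s_i\delta$. Then $\langle\eta,j\rangle=1$ and $\langle\rho_\eta,j\rangle=1+\langle\rho_\delta,i\rangle$, so $k(\gamma',\eta,j)=k-1$. Hence
$$R_{\gamma,\eta}=\big(1-v+v(1-v^{k-1})\big)R_{\gamma',\eta}=(1-v^k)R_{\gamma',\delta}=(1-v^k)R_{\gamma,\delta}.$$

This proves (15). Combining (15) with (13) for $j=i$ gives
$$R_{\gamma,\delta}=(1-v^{k(\gamma,\delta,i)})R_{\gamma,s_i\delta}\qquad\text{when }\langle\gamma,i\rangle=-1,\ \langle\delta,i\rangle=1. \tag{16}$$

At $v=0$, (13) is the lifting recursion for the Bruhat order. So $R_{\gamma,\delta}\in\mathbb Z[v]$ has constant term $1$ whenever $\gamma\preceq\delta$. By (15) and (16), the exponents in the theorem are therefore positive integers.

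Applying (14)–(16) along the chain shows that $R_{\gamma,\delta}$ is the first product. Finally, $\Lambda=\sum_{u\in W_J}\operatorname{sgn}(u)R_{\gamma,u\delta}$. By (16) and the orthogonality of $J$, this equals
$$R_{\gamma,\delta}\prod_{i\in J}\Big(1-\frac1{1-v^{k(\gamma,\delta,i)}}\Big),$$
which is the stated formula. ∎

## 6. Classical types and the Friedberg–Zhang theorem

Let $\Phi_K$ have type $B_r$, $C_r$ or $D_r$, in standard coordinates, and take $\omega=e_1$. The velocities are
$$-e_1\prec\dots\prec-e_r\prec e_r\prec\dots\prec e_1,$$
except that $\pm e_r$ are incomparable in type $D$. The Levi subsystem has the same type and rank $r-1$, so this step can be iterated down to $B_1$, $C_1$ or $D_2$.

Let $v,m,g$ be the data of the roots $e_i\pm e_j$. In types $B$ and $C$, write $u=v_r$. For a time $a$ put
$$h=(1-v)\mathbf 1(a\in m\mathbb Z),\qquad h'=(1-u)\mathbf 1\big(a\langle e_r,r\rangle\in m_r\mathbb Z\big),$$
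with $h'=0$ in type $D$. Let $\tilde g_i(k)=-v_i$ if $m_i\mid k$, and $\tilde g_i(k)=g_i(k)$ otherwise.

**Theorem 4.** *In types $B,C,D$, formula (4) holds with the following break weights. The table lists every break that a strict path can have.*

| Position | Break $\gamma\to\delta$ | Weight |
|---|---|---|
| interior | $\delta\ne-\gamma$ | $h$ |
| interior | $-e_k\to e_k$ | $h+v^{r-k}(h'-h)$ |
| one wall $i$ | $\delta=s_i\gamma$ | $\tilde g_i(a\langle\delta,i\rangle)$ |
| one wall | $-e_k\to e_k$, $k<r$ | $v^{r-k}(h'-h)$ |
| two walls (type $D$) | $-e_{r-1}\to e_{r-1}$ | $\tilde g(a)^2$ |

*Proof.* Apply the operators $M_i^a$ successively down the list of velocities. Induction gives $R^a_{\gamma,\delta}=h$ for $\gamma\prec\delta\neq-\gamma$. For $R_k=R^a_{-e_k,e_k}$ it gives $R_k=vR_{k+1}+h^2$. The initial value is $R_r=h'$ in types $B,C$, and $R_{r-1}=h^2$ in type $D$. Since $h^2=(1-v)h$, we obtain $R_k=h+v^{r-k}(h'-h)$.

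The condition $\langle\gamma,i\rangle<0<\langle\delta,i\rangle$ for $i\in J$ leaves only the listed wall breaks. By (3), their weights are respectively
$$R^a_{\gamma,\delta}+g_i(a\langle\delta,i\rangle),\qquad R_k+g(a)h=R_k-h,\qquad (h+g(a))^2.$$
These are the entries of the table. ∎

**Recovering the main theorem of [FZ2].** In type $B$, let $b_k$ be the minimum of the $k$-th coordinate along a path from $\mu=(\mu_1,\dots,\mu_r)$. For $k\ge2$, let $\nu_k$ be the final value of that coordinate. These numbers determine the path. It stays in $C$ exactly when
$$\mu_k\ge b_k\ge\mu_{k+1},\qquad b_{k-1}\ge\nu_k\ge b_k\qquad(\mu_{r+1}=0).$$
The doubled rows $2\mu,2b,2\nu,\dots$ of a tower therefore form a pattern as in [FZ2]. The first coordinate of the end is $2\sum b_k-\sum\mu_k-\sum\nu_k$, which is their $-\mathrm{wt}_1/2$.

Match the velocity $-e_k$ with the entry $b_k$, and $e_k$ with $\nu_k$. In the terminology of [FZ2], a velocity is unused exactly when its entry is maximal. A used velocity ends on a wall exactly when its entry is minimal.

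Now set $n=1$ and $u=v$. The only nonzero weights in the table are:

- $1-v$, for an interior break at an integer time;
- $-v$, for a reflection in a wall;
- $(1-v)v^{r-k}$, for an interior break $-e_k\to e_k$ at a non-integer time.

Allowing only reflections at walls says that the rows are strictly decreasing, where strictness includes $\nu_r>0$. The restrictions on times say that every $\nu_k-\mu_k$ is an integer, that at most one $b_k-\mu_k$ is not, and that in this case $b_j=\mu_j=\nu_j$ for $j>k$. These are the conditions of [FZ2, Lemma 10] describing their set $GT^\circ$. The $2(r-k)$ skipped entries are those counted by $max_1$.

A pattern has $r^2$ entries below its top row. So if we put $v=-1/t$ and multiply (4) by $t^{r^2}$, we obtain their theorem:
$$D_B(z;t)\chi_\lambda(z)=\sum_{GT^\circ}(-1)^{max_1/2}\,t^{max-max_1/2}(1+t)^{gen}z^{-\mathrm{wt}/2}.$$
For $u\ne v$ new patterns contribute, through the fourth line of the table, with the factor $v^{r-k}(v-u)$.

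## 7. The Chinta–Gunnells conjecture

We recall the conjecture of [CG2], using Bourbaki's numbering. The first row of a Littelmann pattern of type $D_r$ consists of integers
$$a_1\ge\dots\ge a_{r-2}\ge\{a_{r-1},\bar a_{r-1}\}\ge\bar a_{r-2}\ge\dots\ge\bar a_1\ge0.$$
For $j\le r-2$, the entries $a_j$ and $\bar a_j$ have colour $j$. The two middle entries are incomparable and have colours $r-1$ and $r$.

For highest weight $\mu$, with $\bar a_0=0$ and $j\le r-2$, the upper bounds are
$$\bar a_j\le\langle\mu,j\rangle+\bar a_{j-1},\qquad a_j\le\langle\mu,j\rangle+a_{j+1}+\bar a_{j+1}-2\bar a_j+\bar a_{j-1}.$$
A middle entry of colour $j$ is at most $\langle\mu,j\rangle+\bar a_{r-2}$. The remaining rows form a pattern of type $D_{r-1}$ for the weight $\mu-\sum a\,\alpha_{\mathrm{colour}(a)}$. Let $\operatorname{wt}$ denote the weight left after all rows.

An entry is *circled* if it attains its upper bound. Join equal entries that are adjacent and comparable in a row. A component containing both $a_j$ and $\bar a_j$ for some $j\le r-2$ is a *multiple leaner*. It is *symmetric*, of length $l=r-k$, if its ends are $a_k$ and $\bar a_k$.

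A nonzero entry $a$ has value $\tilde g(a)$ if it is circled, and $h$ otherwise. Here $v=q^{-1}$, and the Gauss sums are normalized as in §2.1. Components contribute as follows.

- A component of zeros contributes $1$.
- A symmetric multiple leaner contributes $h(1-v^l)$ if its right end is uncircled. Otherwise it contributes $v^{l-1}$ times the values of its last two entries.
- Any other multiple leaner contributes the value of the end of its shorter leg.
- Any other component contributes the value of its rightmost entry, taken to be $a_{r-1}$ in case of a tie.

Let $\sigma(T)$ be the product of these contributions. Call $T$ *CG-strict* if it has no circled zero and if, outside multiple leaners, no circled entry equals a right neighbour. The conjecture states that
$$N_I(\mu)=\sum_{T\text{ CG-strict}}\sigma(T)e^{\operatorname{wt}T}.$$

Call $T$ **good** if every circled entry is nonzero and is either isolated or an end of a symmetric multiple leaner. Good patterns are CG-strict.

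**Theorem 5.** *(a) For all $r$, all $n$ and all strictly dominant $\mu$,*
$$N_I(\mu)=\sum_{T\text{ good}}\sigma(T)e^{\operatorname{wt}T}.$$

*(b) The original conjecture fails for $D_5$, $n=1$ and $\mu=\rho+\varpi_3$, for all but finitely many $q$. Here $\varpi_3$ is the third fundamental weight.*

*Proof.* (a) Attach to a row the map
$$x(t)=\mu+te_1-\sum_{\text{entries }a}\min(a,t)\,\alpha_{\mathrm{colour}(a)}.$$
Each entry is the time at which the velocity gains the corresponding simple root, on its way from $-e_1$ to $e_1$.

Put $f_j(t)=\langle x(t),j\rangle$. Substitution shows that, for an entry $a$ of colour $j$, the number $f_j(a)$ is the slack in its upper bound. Moreover, $f_j$ is nonincreasing before the first entry of colour $j$, concave between the entries of colour $j$, and nondecreasing after the last.

It follows that the upper bounds say exactly that $x$ stays in $C$. So patterns are the same as towers, and an entry $a$ of colour $j$ is circled exactly when $x(a)$ lies on wall $j$.

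If $f_j$ vanishes at a time that is not an entry of colour $j$, then it vanishes on an interval reaching such an entry. Hence $x$ is strict exactly when each circled entry, of colour $j$ say, is a break time with $\langle\gamma,j\rangle<0<\langle\delta,j\rangle$. These breaks are the last three lines of the table in Theorem 4. They correspond to isolated circled entries and to circled ends of symmetric multiple leaners. So good patterns are exactly the towers of strict paths.

It remains to compare weights, using the table with $h'=0$.

- A break $-e_k\to e_k$ with $k\le r-2$ is a symmetric multiple leaner. Its weight is $h(1-v^l)$ in the interior, and $-hv^l=\tilde g(a)\,h\,v^{l-1}$ on a wall.
- A break $-e_{r-1}\to e_{r-1}$ consists of two isolated entries. Its weight is $h^2$, $\tilde g(a)h$ or $\tilde g(a)^2$, according to the number of circles.
- Every other break is a single component. Its weight is $\tilde g(a)$ if it is a circled entry, and $h$ otherwise.

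These agree with $\sigma$, so (a) follows from (4).

(b) Here $\mu=(5,4,3,1,0)$. Let $T_0$ have first row $(2,2,2,2,2,2,1,1)$ and all other rows zero. The upper bounds for the first row are $(2,4,3,3,3,3,2,1)$, so only its two outer entries are circled. The weight after this row is $(2,4,2,1,0)$. This is strictly dominant for $D_4$, so no zero is circled.

The 2's form a nonsymmetric multiple leaner, and the circled 1 is the right end of its component. Thus $T_0$ is CG-strict but not good, and $\sigma(T_0)=-v(1-v)$.

By (a), the error in the conjectured coefficient of $e^{\operatorname{wt}T_0}$ is $E(v)=\sum\sigma(T)$, summed over the CG-strict patterns of that weight which are not good. For $n=1$, every component contributes $1+O(v)$, or $-v$, or $O(v^2)$.

If some summand has a nonzero constant term, then $E(0)>0$. Otherwise every summand has linear coefficient $0$ or $-1$, and $T_0$ has $-1$, so $E'(0)<0$. In either case $E$ is a nonzero polynomial in $v=q^{-1}$. ∎

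**An independent check.** In (b), $V(\lambda)=\bigwedge^3\mathbb C^{10}$. Restrict it to $GL_1\times D_4$ and multiply by $\sum_k(-v)^ke^{-ke_1}\bigwedge^k\mathbb C^8$. This shows directly that $N_L((2,4,2,1,0))$ has coefficient $-v+2v^2-v^3$ in $N_I(\mu)$. The three strict paths with this end have weights $-v(1-v)^2$, $-v^2(1-v)^2$ and $v^2(1-v)^2$, and these have the required sum. The first row of $T_0$ is a fourth, surplus term.
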